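\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\newtheorem*{Thm}{Theorem}
\newtheorem*{Crl}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\CG}{\mathtt{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
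\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title{Root Lie superalgebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every admissible indecomposable fully reflectable component of indefinite type of the root groupoid supports exactly one root Lie superalgebra, and we give its defining relations. This removes the symmetrizability assumption from a theorem of Gorelik, Hinich and Serganova and completes their classification of root superalgebras in the Kac--Moody case. The new cases are the superalgebras $Q^\pm(m,n,t)$, which turn out to be unitarizable, and the nonsymmetrizable superalgebras with odd anisotropic simple roots, which we treat by counting solutions of Bethe equations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Generalities}
Gorelik, Hinich and Serganova \cite{GHS} attach to each admissible component $\cR_0$ of the root groupoid a family of Lie superalgebras, called root superalgebras. The largest one, $\fg^\U$, is defined by the Chevalley relations together with all their reflections. The smallest one, $\fg^\CG$, is the contragredient superalgebra.

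Kac--Moody superalgebras correspond to the fully reflectable components. The indecomposable ones are of three types, (Fin), (Aff) and (Ind). In \cite{GHS} the kernel of $\fg^\U\to\fg^\CG$ is computed in the first two types. It is also shown to vanish for symmetrizable components of type (Ind), by the Casimir argument of Gabber and Kac \cite{GK}.

The nonsymmetrizable components of type (Ind) were left open. For Lie algebras this is the classical problem of defining relations, recently solved by Chen, Su and Yang \cite{CSY}. Two classes of superalgebras remain: those with odd anisotropic simple roots, and the series $Q^\pm(m,n,t)$ found by Hoyt \cite{H}. We settle both.

\subsection{Main result}

\begin{Thm}
Let $\cR_0$ be an admissible indecomposable fully reflectable component of type {\rm(Ind)}, symmetrizable or not. Then $\fg^\U=\fg^\CG$. This superalgebra is defined by the Chevalley relations, the relations \eqref{eq:serre} or \eqref{eq:serreQ} below, and their analogues for the generators $e_i$.
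\end{Thm}

Together with the results of \cite{GHS} on the types (Fin) and (Aff), this gives the following statement, in which no case is left undecided.

\begin{Crl}
An admissible indecomposable fully reflectable component supports a unique root superalgebra, unless $\fg^\CG=\mathfrak{gl}(1|1)$ or $\fg^\U$ is one of $\fsl(n|n)^{(i)}$ $(i=1,2,4)$, $\mathfrak{sq}(n)^{(2)}$.
\end{Crl}

The root superalgebras of the exceptional components are listed in \cite{GHS}.

\subsection{The series $Q^\pm(m,n,t)$}
We show that for a suitable real form of $Q^\pm(m,n,t)$ the Hermitian forms $\xi([x^*,y])$ on the negative root spaces are positive definite for all strictly dominant $\xi$. We also show that the simple modules with strictly dominant integral highest weight are unitarizable. The two statements are proved by a joint induction, see Theorem~\ref{thm:Q}. Positivity rules out additional relations.

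\subsection{Odd anisotropic roots}
This approach is not available in the presence of an odd anisotropic root, since nontrivial finite dimensional $\mathfrak{osp}(1|2)$-modules are not unitarizable. We use instead the Bethe equations of the Gaudin model. They make sense for any Cartan matrix, even though the usual Hamiltonians and master function do not, and they do not involve the parity.

The number of their solutions is at most the dimension of a weight space of a tensor power of $\cU(\fn^-)$ for $\fg^\CG$ (Section~\ref{sec:bethe}). We show that it is at least the same dimension for the algebra defined by the Serre relations (Section~\ref{sec:count}). For this we need to know how Bethe roots can collide (Sections~\ref{sec:coll} and~\ref{sec:clusters}). That question does not involve the parity either, so it can be answered using positivity for the Lie algebra with the same Cartan matrix.

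\subsection{Comment on earlier work}
The proof in \cite{CSY} obtains positivity from a covering tree and then applies a Bochner identity on $2$-chains for the metric $\rho([x,y^*])$. Proposition~\ref{prp:bochner} is a version of that identity for superalgebras and an arbitrary weight. We use it to produce positivity by induction, much as the Casimir identity is used in \cite{KP}. Proposition~\ref{prp:even} is due to \cite{CSY}; we include a short proof.

In the symmetrizable case, Bethe vectors and the expansion of the Shapovalov form in trees go back to \cite{SV}, and the norm formula is in \cite{MV2,V}. Our proof of orthogonality is close to that of \cite{CHY}. The reproduction procedure in~\ref{lem:codim} is taken from \cite{MV1}. Wheel conditions are the functional form of the Serre relations, as in \cite{FS}. The Gaudin model for $\mathfrak{osp}(1|2)$ was solved in \cite{KM}. Proposition~\ref{prp:chain} is modelled on the criterion of Kac and Kazhdan \cite{KK}.

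\section{Setup}

\subsection{Notation}
Let $(A,p)$ be a Cartan datum with a real matrix $A=(a_{ij})_{i,j\in X}$. The half-baked superalgebra $\widetilde\fg$ is generated by $\fh$ and by elements $e_i,f_i$ of parity $p(i)$ and weights $\pm\alpha_i$, with $[e_i,f_j]=\delta_{ij}h_i$ and $\alpha_j(h_i)=a_{ij}$. Our questions concern only the subalgebra generated by the $f_i$, so we may assume that the realization $\fh$ is defined over $\mathbb R$. Fix a real $\rho\in\fh^*$ with $2\rho(h_i)=a_{ii}$. We put $Q^+=\sum\bZ_{\geq0}\alpha_i$ and use the usual partial order.

Let $*$ be the antilinear involution which fixes the real points of $\fh$ and satisfies $e_i^*=f_i$ and $[x,y]^*=[y^*,x^*]$. Throughout, $\fg$ is a quotient of $\widetilde\fg$ by a $*$-stable ideal meeting $\fh$ trivially, and $\fn\subset\fg$ is the subalgebra generated by the $f_i$. We write $\fn_\beta=\fg_{-\beta}$ and call $\beta$ the degree. For $\fg=\fg^\CG$ we write $\fn^\CG$.

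\subsection{Hermitian forms}
For real $\xi\in\fh^*$ put
$$B_\xi(x,y)=\xi([x^*,y]),\qquad x,y\in\fn_\beta,$$
and declare different degrees orthogonal. This Hermitian form depends linearly on the numbers $\xi(h_i)$. Its radical contains the kernel of $\fn\to\fn^\CG$.

For real $\lambda$, the simple module $L(\lambda)$ has a nondegenerate Hermitian form for which $x^*$ is adjoint to $x$ and the highest vector $v_\lambda$ has norm $1$. We call a weight space \emph{positive} if this form is positive definite on it; semidefiniteness suffices for this. Note that
\begin{equation}\label{eq:BL}
\langle xv_\lambda,yv_\lambda\rangle=B_\lambda(x,y),\qquad x,y\in\fn.
\end{equation}

\subsubsection{Reflections}\label{sss:refl}
Let $F\in\fn_\pi$ be even, and suppose that $F^*,\pi^\vee,F$ is an $\fsl_2$-triple acting locally finitely on $\fg$. The automorphism given by $\exp(F^*)\exp(-F)\exp(F^*)$ commutes with $*$ and lifts the reflection $s=s_\pi$. Hence $(\fn_\beta,B_\xi)$ is isometric to $(\fn_{s\beta},B_{s\xi})$ whenever $\beta,s\beta>0$. If the triple acts locally finitely on $L(\lambda)$, the same operator is an isometry $L(\lambda)_\mu\to L(\lambda)_{s\mu}$.

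\subsection{Components of type (Ind)}\label{ss:ind}
By Hoyt's classification \cite{H}, see also \cite[Section 7]{GHS}, a component as in the main theorem contains a vertex of one of the following two kinds.

\smallskip
(I) \emph{Purely anisotropic.} Here $A$ is a generalized Cartan matrix, and $a_{ij}$ is even whenever $p(i)=1$. We consider the relations
\begin{equation}\label{eq:serre}
(\ad f_i)^{1-a_{ij}}f_j=0,\qquad i\ne j.
\end{equation}

(II) \emph{The series $Q^\pm(m,n,t)$.} Here $X=\bZ/3\bZ$, all $p(i)=1$, all $a_{ii}=0$, the other entries are nonzero, and
$$\frac{a_{ik}}{a_{ij}}+\frac{a_{jk}}{a_{ji}}=-M_k\qquad\text{for }\{i,j,k\}=X.$$
The numbers $M_k$ are $1-m,1-n,1-t$. They are integers $\geq2$, not all equal to $2$. We check in~\ref{sss:real} that $A$ can be taken real. We consider the relations
\begin{equation}\label{eq:serreQ}
[f_i,f_i]=0,\qquad(\ad[f_i,f_j])^{M_k+1}f_k=0.
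\end{equation}

Let $\fs$ be the quotient of $\widetilde\fg$ by \eqref{eq:serre} or \eqref{eq:serreQ} and by the same relations in the $e_i$. These relations hold in $\fg^\U$. Indeed, root superalgebras are integrable, and twice an isotropic simple root having a neighbour is not a root \cite[Sections 3, 4]{GHS}. We thus have surjections $\fs\to\fg^\U\to\fg^\CG$. To prove the main theorem, it suffices to show that $\fn\to\fn^\CG$ is injective for $\fg=\fs$. This is done in Theorems~\ref{thm:Q} and~\ref{thm:aniso}.

\section{Positivity}

\subsection{A Bochner identity}
Fix $0\neq\beta\in Q^+$ and put $\nu=2\rho-\beta$. Suppose that $B_\xi>0$ on $V=\bigoplus_{0<\gamma<\beta}\fn_\gamma$. We write $\langle\ ,\ \rangle$ for $B_\xi$ and for its ordinary tensor powers. All tensors below have total degree at most $\beta$.

Let $\partial(x\otimes y)=[x,y]$ and $\sigma(x\otimes y)=(-1)^{p(x)p(y)}y\otimes x$. On $V^{\otimes3}$ put $\sigma_1=\sigma\otimes1$, $\sigma_2=1\otimes\sigma$, $\kappa=\sigma_1\sigma_2$, and
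$$\Alt=1-\sigma_1-\sigma_2-\sigma_2\kappa+\kappa+\kappa^{-1}.$$
Define a degree preserving map $\nabla:V\oplus\fn_\beta\to V\otimes V$ by
$$\langle x\otimes y,\nabla z\rangle=\langle y,[x^*,z]\rangle\qquad(\deg z=\deg x+\deg y).$$
Put $\nabla_1=\nabla\otimes1$ and $\nabla_2=1\otimes\nabla$, so that $\nabla_2\sigma=\kappa\nabla_1$. The Jacobi identity for $[[y^*,x^*],z]$ gives, for every real $\chi$,
\begin{equation}\label{eq:adj}
B_\chi(\partial u,z)=(B_\xi\otimes B_\chi)\big((1-\sigma)u,\nabla z\big).
\end{equation}
In particular, in degrees less than $\beta$ the adjoint of $\partial$ is $(1-\sigma)\nabla$. Pairing the same Jacobi identity with a third vector, we get
\begin{equation}\label{eq:prelie}
(1-\sigma_1)\nabla_1\nabla=(1-\sigma_1)\nabla_2\nabla.
\end{equation}

\begin{prp}\label{prp:bochner}
\begin{enumerate}
\item For $z,z'\in\fn_\beta$ one has $\langle\sigma\nabla z',\nabla z\rangle=-B_\nu(z',z)$.
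\item Let $c\in V\otimes V$ have degree $\beta$ and satisfy $\sigma c=-c$. Put $q=\nabla_1c$. Then
$$\tfrac14B_\xi(\partial c,\partial c)=(B_\nu\otimes B_\xi)(c,c)+\langle(1-\sigma_2-\Alt)q,q\rangle.$$
\end{enumerate}
\end{prp}
\begin{proof}
We use induction on $\htt\beta$. For $\beta=\alpha_i$ all terms vanish, since $\nu(h_i)=0$. Let $\beta$ be non-simple.

Take homogeneous $x\otimes y$ and $z\otimes w$ of degree $\beta$. Splitting $[z^*,x]$ into its components in $\fn$, $\fn^*$ and $\fh$ gives
\begin{align*}
\langle w,[[z^*,x],y]\rangle={}&\langle z\otimes w,(1\otimes\partial)\nabla_1(x\otimes y)\rangle
+\langle\nabla_1(z\otimes w),\nabla_2(x\otimes y)\rangle\\
&-B_{\deg y}(z,x)\langle w,y\rangle.
\end{align*}
We have $-\deg y=\nu-(2\rho-\deg x)$. By (1) in lower degree, the last term therefore equals
$$B_\nu(z,x)\langle w,y\rangle+\langle\sigma_1\nabla_1(z\otimes w),\nabla_1(x\otimes y)\rangle.$$
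Also, $[z^*,[x,y]]=[[z^*,x],y]-(-1)^{p(x)p(y)}[[z^*,y],x]$. Since $\nabla_2c=-\kappa q$, we obtain for every $u\in V\otimes V$ of degree $\beta$
\begin{equation}\label{eq:master}
\tfrac12\langle u,\nabla\partial c\rangle=(B_\nu\otimes B_\xi)(u,c)
+\langle(1-\sigma_2)\nabla_2u+(\sigma_1-\kappa^{-1})\nabla_1u,\,q\rangle.
\end{equation}
For $u=c$ this is (2), by \eqref{eq:adj}.

For $u=\sigma\nabla z'$, the vector paired with $q$ is $\kappa(1-\sigma_1)(\nabla_1-\nabla_2)\nabla z'$, which is zero by \eqref{eq:prelie}. The remaining term on the right of \eqref{eq:master} is
$$-(B_\xi\otimes B_\nu)(\nabla z',c)=-\tfrac12B_\nu(z',\partial c).$$
Every element of $\fn_\beta$ has the form $\partial c$, so (1) follows.
\end{proof}

\begin{crl}\label{crl:alg}
Let $\beta$ be non-simple. Assume that $B_\xi>0$ and $B_{2\rho-\beta}\geq0$ on $\fn_\gamma$ for all $\gamma<\beta$. Then $B_\xi\geq0$ on $\fn_\beta$. If in addition $(2\rho-\beta)(h_i)>0$ for all $i$, then $B_\xi>0$ on $\fn_\beta$.
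\end{crl}
\begin{proof}
Write $0\ne z\in\fn_\beta$ as $\partial c$ with $c$ orthogonal to $\ker\partial$. This kernel contains the images of $1+\sigma$ and of $(\partial\otimes1)\Alt$. Hence $\sigma c=-c$ and $\Alt q=0$. Since $1-\sigma_2\geq0$, we get $B_\xi(z,z)\geq0$.

Suppose that the additional assumption holds and $B_\xi(z,z)=0$. Then $\sigma_2q=q$, and no component of $c$ has a factor of simple degree. Choose $\gamma$ of least height occurring as the degree of a factor of $c$. The map $\nabla$ is injective on $\fn_\gamma$, because $\partial$ maps onto $\fn_\gamma$. So $q$ has a nonzero component of some degree $(\gamma',\gamma'',\beta-\gamma)$. Then it also has one of degree $(\gamma',\beta-\gamma,\gamma'')$. Thus $\gamma''<\gamma$ occurs in $c$, a contradiction.
\end{proof}

\begin{crl}\label{crl:mod}
Let $\lambda$ be real and $\beta\neq0$. Assume that $B_\xi>0$ and $B_{\lambda-\beta+2\rho}\geq0$ on $\fn_\gamma$ for all $\gamma\leq\beta$, and that $L(\lambda)_{\lambda-\gamma}$ is positive for all $\gamma<\beta$. Then $L(\lambda)_{\lambda-\beta}$ is positive.
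\end{crl}
\begin{proof}
Add an even index $0$, with zero row and with $a_{i0}=-\lambda(h_i)$, and form the contragredient superalgebra of the enlarged matrix. Its part $L$ of degree one in $f_0$ is a $\fg$-module generated by the highest vector $f_0$.

The element $h_0$ is central, so $e_0$ kills all weight spaces of $L$ except the top one. By induction on the degree of $x$, for $x,y\in L$ we have $[x^*,y]\in\bC h_0$ and $[[f_i,x]^*,y]=[x^*,[e_i,y]]$. Hence $B_\chi|_L$ is $\chi(h_0)$ times the contravariant form. The radical of that form generates an ideal meeting the Cartan subalgebra trivially, so $L=L(\lambda)$.

Now put $\xi(h_0)=1$ and apply~\ref{crl:alg} in degree $\alpha_0+\beta$. The weight $2\rho-\alpha_0-\beta$ vanishes on $h_0$ and agrees with $\lambda-\beta+2\rho$ on the other $h_i$.
\end{proof}

\subsection{Kac--Moody Lie algebras}

\begin{prp}[\cite{CSY}]\label{prp:even}
Let $A$ be a generalized Cartan matrix, $p=0$ and $\fg=\fg^\CG$. If all $\xi(h_i)>0$, then $B_\xi>0$ on $\fn$.
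\end{prp}
\begin{proof}
We prove this on $\fn_\beta$ by induction on $\htt\beta$, together with the positivity of $L(\lambda)_{\lambda-\beta}$ for dominant integral $\lambda$. If $\lambda-\beta$ is not dominant, the latter follows from~\ref{sss:refl}.

The claim about $\fn_\beta$ is clear for simple $\beta$. It follows from~\ref{crl:alg} if all $\beta(h_i)\leq1$. Otherwise some $\beta(h_i)\geq2$, so $\omega_j-\beta$ is not dominant for any fundamental weight $\omega_j$. By \eqref{eq:BL}, all $B_{\omega_j}\geq0$ on $\fn_\beta$. These forms have no common null vector, as is seen by reflecting to $\fn_{s_i\beta}$. This proves the claim about $\fn_\beta$. The case of dominant $\lambda-\beta$ now follows from~\ref{crl:mod}.
\end{proof}

\subsection{The superalgebras $Q^\pm(m,n,t)$}
In this subsection we are in case (II) and $\fg=\fs$. We take $\rho=0$.

\subsubsection{A real form}\label{sss:real}
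Put $q_i=-a_{i,i-1}/a_{i,i+1}$. Then $q_i=M_{i+2}-1/q_{i+1}$, so each $q_i$ is fixed by a composition of the three maps $x\mapsto M_k-1/x$. This composition sends $[1,\infty]$ into $(1,\infty)$, and its inverse sends $[0,1]$ into $(0,1)$. It therefore has one fixed point in each of these two open intervals, and no others. So the $q_i$ lie either all in $(1,\infty)$ or all in $(0,1)$.

Let $\varepsilon$ be the sign of $q_1q_2q_3-1$. Rescale the rows of $A$ so that
$$a_{i,i+1}=\varepsilon,\qquad a_{i,i-1}=-\varepsilon q_i.$$
Then $A$ is real and $\det A=\varepsilon(1-q_1q_2q_3)\neq0$.

For $\{i,j,k\}=X$ put $\pi_k=\alpha_i+\alpha_j$ and $\pi_k^\vee=h_i/a_{ij}+h_j/a_{ji}$. Then $\alpha_i(\pi_k^\vee)=\alpha_j(\pi_k^\vee)=1$ and $\alpha_k(\pi_k^\vee)=-M_k$. Moreover,
\begin{equation}\label{eq:hpos}
\pi_{i+2}^\vee+\frac{\pi_i^\vee}{q_{i+1}}+\frac{\pi_{i+1}^\vee}{q_{i+1}q_{i+2}}
=\Big|1-\frac1{q_1q_2q_3}\Big|\,h_i.
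\end{equation}
Dominance will refer to the three coroots $\pi_k^\vee$. By \eqref{eq:hpos}, a dominant weight which is nonzero on some $\pi_k^\vee$ is positive on every $h_i$. Let $P^{++}$ be the set of real $\lambda$ with all $\lambda(\pi_k^\vee)\in\bZ_{>0}$.

For $F=[f_i,f_j]$ we have $[F^*,F]=-a_{ij}a_{ji}\pi_k^\vee$, and $-a_{ij}a_{ji}>0$. After rescaling $F$ we get a triple as in~\ref{sss:refl}; by \eqref{eq:serreQ} it acts locally finitely on $\fs$. It also acts locally finitely on $L(\lambda)$ for $\lambda\in P^{++}$. Indeed, after the odd reflection in $\alpha_i$ the root $\pi_k$ is simple and the highest weight is $\lambda-\alpha_i$, whose value on $\pi_k^\vee$ lies in $\bZ_{\geq0}$.

\begin{thm}\label{thm:Q}
For every nonzero $\beta\in Q^+$:
\begin{itemize}
\item[(a)] $B_\xi>0$ on $\fn_\beta$ for all strictly dominant $\xi$;
\item[(b)] $L(\lambda)_{\lambda-\beta}$ is positive for all $\lambda\in P^{++}$.
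\end{itemize}
In particular, $\fs=\fg^\U=\fg^\CG$ for $Q^\pm(m,n,t)$.
\end{thm}
\begin{proof}
We use induction on $\htt\beta$. By continuity, $B_\xi\geq0$ in smaller heights for all dominant $\xi$.

\emph{Step 1: (b) holds if $\mu=\lambda-\beta\notin P^{++}$.}
If some $\mu(\pi_k^\vee)<0$, apply~\ref{sss:refl}. Otherwise $\mu$ is dominant and $\mu(\pi_k^\vee)=0$ for some $k$. Since all $M_l\geq2$, we have $\sum_l\beta(\pi_l^\vee)\leq0$. So $\mu$ is nonzero on some coroot, and all $\mu(h_i)>0$.

Let $\{i,j,k\}=X$. The relations $e_i^2=f_i^2=0$ and $e_if_i+f_ie_i=h_i$ show that $L(\lambda)_\mu$ is the orthogonal sum of $\ker e_i$ and $\ker f_i$. For $v\in\ker f_i$ we have $\mu(h_i)\langle v,v\rangle=\langle e_iv,e_iv\rangle\geq0$, and the same holds for $j$. The reflection in $\pi_k$ fixes $\mu$ and sends $\alpha_i$ to $-\alpha_j$. It thus maps $\ker e_i$ isometrically onto $\ker f_j$. This proves Step 1.

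\emph{Step 2: a reduction.}
Suppose that $B_\xi>0$ on $\fn_\beta$ for \emph{some} strictly dominant $\xi$. By~\ref{crl:mod},
\begin{equation}\label{eq:step}
\lambda,\lambda-\beta\in P^{++}\text{ and }B_{\lambda-\beta}\geq0\text{ on }\fn_\beta
\ \Longrightarrow\ \text{(b) holds for }\lambda.
\end{equation}
In particular, (a) implies (b), so it suffices to prove (a). This is clear if $\fn_\beta=0$, and it follows from~\ref{sss:real} if $\beta$ is some $\alpha_i$ or $\pi_k$. If $-\beta$ is dominant, then all $-\beta(h_i)>0$ because $\det A\ne0$, and (a) follows from~\ref{crl:alg}.

\emph{Step 3: the remaining case.}
Now $\beta(\pi_k^\vee)>0$ for some $k$, and $\beta$ is a root different from $\alpha_i,\alpha_j,\pi_k$. Since $[f_i,f_i]=[f_j,f_j]=0$, the root $\beta$ involves $\alpha_k$. Hence $s_{\pi_k}\beta$ is a positive root of smaller height. By~\ref{sss:refl}, some $B_\chi$ is nondegenerate on $\fn_\beta$.

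Choose three weights $\lambda\in P^{++}$ with $\lambda(\pi_k^\vee)=1$ which are linearly independent on the span of the $h_i$. By Step 1 and \eqref{eq:BL}, their forms are semidefinite on $\fn_\beta$. They have no common null vector, so the sum $\xi_0$ of these weights satisfies $B_{\xi_0}>0$ on $\fn_\beta$. Thus \eqref{eq:step} is available.

We now prove (b) for all $\lambda\in P^{++}$ by induction on $\lambda(\pi_k^\vee)$. If $\lambda-\beta\notin P^{++}$, use Step 1. Otherwise (b) holds for the highest weight $\lambda-\beta$, which has a smaller value on $\pi_k^\vee$. Then $B_{\lambda-\beta}\geq0$ on $\fn_\beta$ by \eqref{eq:BL}, and \eqref{eq:step} applies.

By \eqref{eq:BL} and continuity, $B_\xi\geq0$ on $\fn_\beta$ for all dominant $\xi$. A strictly dominant weight is the sum of a dominant weight and a positive multiple of $\xi_0$. This gives (a).
\end{proof}

\section{Bethe vectors}\label{sec:bethe}

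From now on we are in case (I), and $\fg$ satisfies the relations \eqref{eq:serre}. Thus $\rho(h_i)=1$. We denote the Weyl group by $W$.

\subsection{Bethe equations}
Fix $\beta=\sum n_i\alpha_i$ of height $N$. Colour the \emph{letters} $1,\dots,N$ by elements of $X$, using the colour $i$ exactly $n_i$ times. Let $S_\beta$ be the group of colour preserving permutations. The indices $k,l$ will denote letters; in $a_{kl},\alpha_k,h_k,f_k,\phi_k,\psi_k$ they stand for their colours.

A \emph{field} is a tuple $\phi=(\phi_i)_{i\in X}$ of holomorphic functions of a variable $x$. For a weight $\lambda$ we write $\lambda/(x-z)$ for the field $(\lambda(h_i)/(x-z))_i$. The \emph{Bethe equations} on pairwise distinct $t_1,\dots,t_N$ are
\begin{equation}\label{eq:bethe}
\eta_k(t):=\phi_k(t_k)-\sum_{l\neq k}\frac{a_{kl}}{t_k-t_l}=0,\qquad k=1,\dots,N.
\end{equation}
Solutions are counted up to $S_\beta$. A solution is \emph{nondegenerate} if $J(t):=\det(\partial\eta_k/\partial t_l)\neq0$. In this section
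\begin{equation}\label{eq:field}
\phi=\sum_{s=1}^r\frac{\lambda_s}{x-z_s}.
\end{equation}

\subsubsection{}
For a word $\mathbf k=k_1\dots k_n$ in distinct letters put $f_{\mathbf k}=f_{k_1}\cdots f_{k_n}$ and
$$\omega_{\mathbf k}(t;z)=\frac1{(t_{k_1}-t_{k_2})\cdots(t_{k_{n-1}}-t_{k_n})(t_{k_n}-z)}.$$
Both are $1$ for the empty word. Define
$$w(t)=w(t;z_1,\dots,z_r)=\sum\pm\prod_s\omega_{\mathbf k_s}(t;z_s)\;f_{\mathbf k_1}\otimes\cdots\otimes f_{\mathbf k_r}.$$
The sum is over all arrangements of the letters into $r$ words. The sign is that of the permutation of the odd letters in $\mathbf k_1\dots\mathbf k_r$. Successive residues at $t_k=z_s$ show that, for distinct $z_s$, the vectors $w(t)$ span $(\cU(\fn)^{\otimes r})_\beta$.

We identify $\cU(\fn)^{\otimes r}$ with the product of Verma modules $\bigotimes M(\lambda_s)$. Let $S$ be the product of their bilinear contravariant forms.

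Define $N\times N$ matrices $\Gamma$ and $H$ by
\begin{gather*}
(\Gamma(t,t')v)_k=-\sum_{l\ne k}\frac{a_{kl}(v_k-v_l)}{(t_k-t_l)(t'_k-t'_l)},\\
H(t,t')=\Gamma(t,t')+\diag\Big(\sum_s\frac{\lambda_s(h_k)}{(t_k-z_s)(t_k'-z_s)}\Big).
\end{gather*}
The matrix $\Gamma$ kills $\mathbf1=(1,\dots,1)$, so all cofactors in its $k$th row are equal. We denote their common value by $\Gamma_k$. For every vector $v$,
\begin{equation}\label{eq:cof}
\sum_k\Gamma_k\cdot(\Gamma v)_k=0.
\end{equation}

The next lemma holds for an arbitrary real matrix $A$.

\begin{lem}\label{lem:formulas}
\begin{enumerate}
\item The coproduct of $w(t;z)$ is $w(t;z,z)$. The element $\Lambda(t)=-\lim_{z\to\infty}z\,w(t;z)$ lies in $\fn_\beta$.
\item $e_iw(t)=\sum\pm\eta_k(t)\,w(t\setminus t_k)$, summed over the letters $k$ of colour $i$.
\item $S(w(t'),w(t))=\sum_{g\in S_\beta}\pm\det H(gt,t')$.
\item If $p=0$, then $B_\xi(\Lambda(\bar t'),\Lambda(t))=\sum_{g\in S_\beta}\sum_k\xi(h_k)\Gamma_k(gt,t')$.
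\end{enumerate}
\end{lem}
\begin{proof}
Inserting a letter $k$ between adjacent letters $l',l$ multiplies $\omega$ by $\frac1{t_k-t_l}-\frac1{t_k-t_{l'}}$. Hence the sum over all insertions to the left of $l$ multiplies $\omega$ by $1/(t_k-t_l)$, and the sum over all insertions multiplies it by $1/(t_k-z)$. The operator $e_i$ deletes a letter $k$ of colour $i$ from the $s$th word, with the coefficient $\lambda_s(h_k)-\sum a_{kl}$, where $l$ runs over the letters following $k$ in that word. This gives (2).

Consider a tree on the letters and a root $z$, and let $k^+$ be the parent of $k$, with $t_z:=z$. Removing leaves one at a time, we get
\begin{equation}\label{eq:tree}
\sum_{\mathbf k}\omega_{\mathbf k}(t;z)=\prod_k\frac1{t_k-t_{k^+}},
\end{equation}
where the sum is over the words in which each letter precedes its parent. For a tree made of two chains this is the first claim of (1). It follows that $\Lambda(t)$ is primitive, so it lies in $\fn$.

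The pairing of two monomials is a signed sum over the colour preserving matchings of their letters. Up to sign, the identity matching contributes $\prod_k(\lambda_s(h_k)-\sum a_{kl})$, where $l$ runs over the letters following $k$ in both words. Expand this product and use \eqref{eq:tree} in $t$ and in $t'$. We get a sum over the forests rooted at $z_1,\dots,z_r$, in which an edge $k\to l$ has the weight $-a_{kl}/(t_k-t_l)(t_k'-t_l')$ and an edge $k\to z_s$ has the weight $\lambda_s(h_k)/(t_k-z_s)(t'_k-z_s)$. By the directed matrix-tree theorem this sum is $\det H(t,t')$. The other matchings permute the $t_k$, with the sign of the permutation of the odd letters. This proves (3).

Taking $r=1$ and $z\to\infty$ in (3) gives (4).
\end{proof}

\begin{crl}\label{crl:upper}
For distinct $z_s$, the number of nondegenerate solutions of \eqref{eq:bethe} is at most $\dim(\cU(\fn^\CG)^{\otimes(r-1)})_\beta$. For two solutions $t,t'$, the number $S(w(t'),w(t))$ equals $\pm J(t)$ if $t'=t$, and equals $0$ if $t'\notin S_\beta t$.
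\end{crl}
\begin{proof}
We have $H(t,t')(t-t')=\eta(t')-\eta(t)$ and $H(t,t)=-(\partial\eta_k/\partial t_l)$. This gives the second claim. Therefore the nondegenerate solutions give linearly independent vectors in $\bigotimes L(\lambda_s)$. They are singular by~\ref{lem:formulas}(2). Since $L(\lambda_r)$ is simple, a singular vector is determined by its component in $\bigotimes_{s<r}L(\lambda_s)\otimes v_{\lambda_r}$.
\end{proof}

\subsection{Wheel functions}
A \emph{Serre set} is a set $T$ consisting of $m+1$ letters of a colour $i$ and one letter of a colour $j\neq i$, where $m=-a_{ij}$.

\begin{dfn}
A meromorphic function $F$ on an $S_\beta$-stable open subset of $\bC^N$ is a \emph{wheel function} if:
\begin{itemize}
\item it is symmetric in the letters of each even colour and antisymmetric in those of each odd colour;
\item its only poles are simple poles along the diagonals $t_k=t_l$;
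\item for each Serre set $T$, the substitution $t_k=x+\epsilon\tau_k$ $(k\in T)$ gives $F=O(\epsilon^{-m})$, all other variables being generic.
\end{itemize}
\end{dfn}

The definition does not depend on the local coordinate on $\bC$. We allow wheel functions to depend holomorphically on parameters.

\begin{lem}\label{lem:wheel}
\begin{enumerate}
\item The coordinates of $w(t)$, away from the $z_s$, and those of $\Lambda(t)$ are wheel functions. For $p=0$ the same holds for $\sum t_k^n\,w(t\setminus t_k)$, summed over the letters of one colour.
\item Let $p=0$. Let $G(t,t')$ be a linear combination of minors of $\Gamma(t,t')$ with holomorphic coefficients, invariant under the diagonal action of $S_\beta$. Then $\sum_gG(gt,t')$ is a wheel function in $t$ and in $t'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A term has a pole of order $m+1$ in $\epsilon$ only if $T$ is a block of consecutive letters in a word. Summing over the orderings of the block produces the factor $\Lambda(\tau)$. It lies in $\fn_{(m+1)\alpha_i+\alpha_j}$, which is zero by \eqref{eq:serre}.

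(2) By symmetry it is enough to consider $t$. The polar part of $\Gamma$ along $t_k=t_l$ has rank at most one, so the poles are simple.

For a Serre set we have $\Gamma=\epsilon^{-1}\Gamma^T(\tau,t')+O(1)$, where $\Gamma^T$ is the matrix $\Gamma$ for the letters of $T$. The regular part is independent of $\tau$ at $\epsilon=0$. So the pole of $G$ has order at most $m+1$, and its leading coefficient is a combination of the $\Gamma^T_k(\tau,t')$ with coefficients independent of $\tau$. It remains to show that the symmetrization of each $\Gamma_k^T$ in the $\tau_l$ of colour $i$ vanishes.

Number the letters of $T$ by $0,\dots,m+1$, with $0$ of colour $j$. Consider the half-baked Lie algebra with one simple root for each letter and with Cartan matrix $(a_{kl})$. By~\ref{lem:formulas}(4), in this algebra $\Gamma^T_k=B_{\omega_k}(\Lambda(\bar t'),\Lambda(\tau))$. The symmetrization of $\Lambda(\tau)$ is a multiple of
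$$Y=\sum_{g\in S_{m+1}}\ad f_{g(1)}\cdots\ad f_{g(m+1)}f_0.$$
For $l>0$ we have $[e_l,Y]=0$, since $\sum_{n=0}^m(m-2n)=0$. Also $[e_0,Y]=0$, by skew-symmetry of the bracket if $m>0$, and because $a_{ji}=0$ if $m=0$. Hence $Y$ lies in the radical of every $B_\xi$.
\end{proof}

\section{Collisions of Bethe roots}\label{sec:coll}

\subsection{The Bethe variety}
We view the points of $\bA^\beta=\bC^N/S_\beta$ as divisors $D=\sum\alpha_k[t_k]$ of degree $\beta$. Let $y_i$ be the product of the $x-t_k$ over the letters of colour $i$. We call $D$ \emph{simple} if the $t_k$ are distinct.

\begin{dfn}
Let the field $\phi$ be holomorphic near the support of $D$. We call $D$ a \emph{solution} for $\phi$ if there are simple divisors $D^{(n)}\to D$ and fields $\phi^{(n)}\to\phi$, converging uniformly near the support, which satisfy \eqref{eq:bethe}.
\end{dfn}

For simple $D$ this is just \eqref{eq:bethe}. Define locally, up to constant factors,
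$$u_i=e^{\int\phi_i}\prod_jy_j^{-a_{ij}}.$$
The equation $\eta_k=0$ for a letter of colour $i$ says that $u_i\,dx$ has zero residue at $t_k$. Hence being a solution is a separate condition at each point of the support, where the other points are absorbed into the field. It is also invariant under changes of the local coordinate, the $u_i\,dx$ being transformed as $1$-forms.

\subsubsection{}\label{sss:Z}
Let $\Psi\cong\bC^N$ be the space of polynomial fields with $\deg\psi_i<n_i$. A simple divisor $D$ is a solution for exactly one $\psi^D\in\Psi$. Let $Z$ be the normalization of the closure of $\{(D,\psi^D)\}$ in $\bA^\beta\times\Psi$. It is an affine variety of dimension $N$.

A field $\phi$ defines a holomorphic map to $\Psi$,
$$\Phi_\phi(D,\psi)=\big((\phi_i\bmod y_i)-\psi_i\big)_{i\in X},$$
on the part of $Z$ where $D$ lies in the domain of $\phi$. The remainder modulo $y_i$ is continuous in $D$ and $\phi$. So the solutions are exactly the images in $\bA^\beta$ of the zeros of $\Phi_\phi$, and finitely many zeros lie over each solution. In particular, a limit of solutions is a solution.

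We will use the rational top form on $Z$
$$\Omega=\frac{dt_1\wedge\dots\wedge dt_N}{\prod(t_k-t_l)},$$
where the product is over the pairs $k<l$ of equal colour. At a simple divisor, the polynomials $\Phi_\phi$ take the values $\eta_k$ at the points $t_k$. Differentiating, we see that at a simple solution
\begin{equation}\label{eq:jac}
\Phi_\phi^*(\mathrm{vol})=\pm J\,\Omega,
\end{equation}
with a sign depending only on the conventions. This remains true if $\phi$ depends holomorphically on $D$.

\subsection{Clusters}
We call $\gamma\in Q^+$ a \emph{cluster} if $\gamma[0]$ is a solution for some field. We call $\beta$ \emph{tame} if every cluster $\gamma\leq\beta$ has the form $\rho-w\rho$ with $w\in W$. We will see in Theorem~\ref{thm:tame} that every $\beta$ is tame.

\begin{lem}\label{lem:codim}
Let $\gamma=\rho-w\rho\leq\beta$. The jets modulo $x^{2N}$ of the fields for which $\gamma[0]$ is a solution lie in a subvariety of codimension at least $\ell(w)$.
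\end{lem}
\begin{proof}
We use induction on $\ell(w)$. Choose $i$ with $\ell(s_iw)<\ell(w)$, so that $\gamma(h_i)\geq2$. Let $\gamma[0]$ be a solution for $\phi$. Then $u_i$ has no residue. Let $R$ be any primitive of $u_i$; it has a pole of order $\gamma(h_i)-1$. Put
$$\tilde u_j=u_jR^{-a_{ji}}\quad(j\in X),\qquad\tilde\gamma=\gamma-(\gamma(h_i)-1)\alpha_i=\rho-s_iw\rho.$$
The functions $\tilde u_j$ correspond to the divisor $\tilde\gamma[0]$ and a holomorphic field $\tilde\phi$.

We claim that $\tilde\gamma[0]$ is a solution for $\tilde\phi$. Apply the same construction to simple solutions approximating $\gamma[0]$. We can choose primitives $R^{(n)}\to R$ whose zeros are simple and avoid $D^{(n)}$. The points of colour $i$ are then replaced by the zeros of $R^{(n)}$. The new function $\tilde u_i=-(1/R^{(n)})'$ has no residues. At a point of colour $j\ne i$, either $a_{ji}=0$, or $a_{ij}<0$ and the derivative of $R^{(n)}$ vanishes there. In both cases $\tilde u_j$ has zero residue. The new fields converge on a small circle, hence inside it. This proves the claim.

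We recover $\phi$ from $\tilde\phi$ by the formula $1/R=-\int_0^x\tilde u_i$. This defines a morphism on jets modulo $x^{2N}$. Replacing $R$ by $R+c$ multiplies $\tilde u_i$ by $(1+c/R)^{-2}$. Since $1\leq\gamma(h_i)-1<2N$, different constants $c$ give different jets of $\tilde\phi$. So each jet occurring for $\gamma$ has infinitely many preimages among those occurring for $\tilde\gamma$, and the dimension drops by at least one.
\end{proof}

\subsubsection{}\label{sss:count}
Let $\beta$ be tame. Consider a finite dimensional vector space $E$ of rational fields in which one can prescribe the jets of order $2N$ at any $N$ points outside the poles. By the lemma, the pairs $(D,\phi)$ with $\phi\in E$ and $D$ a solution of the form $\sum_a(\rho-w_a\rho)[x_a]$, the $x_a$ being distinct, form a set of dimension at most
\begin{equation}\label{eq:dim}
\dim E-\sum_a(\ell(w_a)-1).
\end{equation}

\subsection{Regularity}

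\begin{prp}\label{prp:reg}
Let $\beta$ be tame. Then $\Omega$ is holomorphic on $Z$ outside a subset of codimension two. The product of two wheel functions is holomorphic on the corresponding open subset of $Z$. For $p=0$, every wheel function is holomorphic there.
\end{prp}
\begin{proof}
Let $E$ consist of all polynomial fields of a sufficiently large bounded degree. The set of pairs $(D,\phi)$ with $D$ a solution for $\phi\in E$ is the product of the closure in~\ref{sss:Z} and a vector space, and it has dimension $\dim E$. By \eqref{eq:dim}, outside codimension two in $Z$ the divisor either is simple or has just one multiple point, of multiplicity
$$\rho-s_is_j\rho=(m+1)\alpha_i+\alpha_j,\qquad m=-a_{ij}.$$
Since $Z$ is normal, it suffices to work near a point of the latter kind.

Shift the coordinate so that the colliding letter of colour $j$ is at $0$. Let $y=x^{m+1}+c_mx^m+\dots+c_0$ vanish at the colliding letters of colour $i$. We claim that the ratios $c_n/c_0$ are bounded, and hence holomorphic on $Z$.

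Take a sequence of simple points of $Z$ tending to our point. On a small disc $u_i=x^mg/y^2$, where $y\to x^{m+1}$ and $g$ tends to a function without zeros. Let $R$ be the primitive of $u_i$ vanishing at a fixed boundary point. Then $\tilde y=yR$ is holomorphic and converges uniformly, and its limit is nonzero at $0$. Since $(y/\tilde y)'=-x^mg/\tilde y^2$, we get
$$y\equiv\frac{c_0}{\tilde y(0)}\,\tilde y\pmod{x^{m+1}}.$$
This proves the claim.

Give $c_n$ the weight $m+1-n$. Let $\delta$ be the Vandermonde determinant of the roots of $y$. The discriminant $\delta^2$ has weight $m(m+1)$. It is a nonzero multiple of $c_0^m$ plus monomials with more than $m$ factors, so $\delta^2/c_0^m$ is a unit. Up to a unit, $\Omega$ is $\delta^{-2}dc_0\wedge\dots\wedge dc_m$ times the differentials of the remaining $t_l$. It is holomorphic, because
$$dc_0\wedge\dots\wedge dc_m=c_0^m\,dc_0\wedge d(c_1/c_0)\wedge\dots\wedge d(c_m/c_0).$$

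Let $F$ be a wheel function, and regard $e=p(i)$ as $0$ or $1$. Then $c_0\delta^eF$ is a holomorphic function of the $c_n$ and the remaining $t_l$. By the wheel condition, each of its monomials in the $c_n$ has weight greater than $e\,m(m+1)/2$, and so has more than $em/2$ factors. Now $em/2$ is an integer, since $m$ is even when $i$ is odd. Hence $c_0\delta^eF=O(c_0^{1+em/2})$, and $F$ is bounded. This proves the second claim. For $p=0$ the constant $1$ is a wheel function, which gives the third.
\end{proof}

The proposition also applies to wheel functions with parameters, and to functions which are wheel in each of two sets of variables. Indeed, a polar divisor would be visible at generic values of the remaining variables.

\begin{crl}\label{crl:res}
Let $\beta$ be tame. Let $f$ be a holomorphic map to $\bC^{N+n}$, defined near a point of $Z\times\bC^n$ and having an isolated zero there. Put $J_f=f^*(\mathrm{vol})/(\Omega\wedge\mathrm{vol})$. Restrict $f$ to a small neighbourhood on which it is a finite map onto a ball. For every holomorphic function $G$ on this neighbourhood, the function
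$$\Res_f(G)(b)=\sum_{f(d)=b}\frac{G(d)}{J_f(d)}$$
extends holomorphically to the ball. Holomorphic dependence of $G$ on further parameters is preserved.
\end{crl}
\begin{proof}
The form $\Res_f(G)\,\mathrm{vol}$ is the trace of $G\,\Omega\wedge\mathrm{vol}$. Outside a subset of codimension two in the ball, the latter form is holomorphic, and in local coordinates $f$ is $(x_1,x_2,\dots)\mapsto(x_1^a,x_2,\dots)$. So the trace is holomorphic there, and Hartogs' theorem applies. Further parameters can be added to both the source and the target.
\end{proof}

\section{Classification of clusters}\label{sec:clusters}

Solutions and clusters do not depend on the parity. In this section we therefore take $p=0$ and $\fg=\fg^\CG$, so that Proposition~\ref{prp:even} applies.

\subsection{Solutions on $\bC^*$}
A \emph{$(\lambda,\beta)$-solution} is a solution of degree $\beta\neq0$ on $\bC^*$ for the field $\lambda/x$. The group $\bC^*$ acts on these solutions by dilations. Put
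$$\nu=\lambda+\rho-\frac\beta2,\qquad C_k(t)=\frac12\sum_{l\ne k}a_{kl}\frac{t_k+t_l}{t_k-t_l}.$$
Direct calculation gives $t_k\eta_k=\nu(h_k)-C_k(t)$ and
\begin{equation}\label{eq:C}
C(1/t)=-C(t),\qquad\Gamma(t,t')\,(t_kt'_k)_k=-C(t)-C(t').
\end{equation}

\begin{lem}\label{lem:generic}
Let $\beta$ be tame. For fixed $\lambda$, there are only finitely many $\theta\in\bC$ for which a $(\lambda+\theta\rho,\beta)$-solution exists.
\end{lem}
\begin{proof}
By~\ref{lem:wheel} and~\ref{prp:reg}, the vector $w(t;0)$ is holomorphic on the part of $Z$ lying over $\bC^*$. It never vanishes: by \eqref{eq:tree}, the character $f_i\mapsto1$ of $\cU(\fn)$ sends it to $\prod t_k^{-1}$.

Let $\phi=(\lambda+\theta\rho)/x$. By~\ref{lem:formulas}(2), $e_iw$ is a linear combination of the wheel functions $\sum t_k^nw(t\setminus t_k)$, whose coefficients are coordinates of $\Phi_\phi$. So a solution gives a nonzero singular vector of degree $\beta$ in $M(\lambda+\theta\rho)$.

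It remains to see that the Shapovalov determinant is a nonzero polynomial in $\theta$. Take PBW monomials in a $B_\rho$-orthonormal basis of $\fn$. The pairing of monomials of lengths $n,n'$ has degree at most $\min(n,n')$ in $\theta$. For $n=n'$ the coefficients of $\theta^n$ form an invertible diagonal matrix. The claim follows.
\end{proof}

\begin{lem}\label{lem:key}
Let $\beta$ be tame. Assume that the $(\lambda,\beta)$-solutions form finitely many $\bC^*$-orbits, and that some solution $D$ has trivial stabilizer. Then $B_{\Ree\nu}(v,v)=0$ for some nonzero $v\in\fn_\beta$.
\end{lem}
\begin{proof}
We may assume that $\prod t_k=1$ at $D$. Let $d_0\in Z$ be a zero of $\Phi_{\lambda/x}$ over $D$. The function $\Lambda$ is holomorphic on $Z$, and we put $v=\Lambda(d_0)$.

\emph{Step 1: $v$ is isotropic.}
Let a simple point $t$ of $Z$ tend to $d_0$, and let $\psi\to0$ be the value of $\Phi_{\lambda/x}$ at it. Then $C_k(t)=\nu(h_k)-t_k\psi_k(t_k)$, and the same holds for all permutations $gt$. Put $t'=\bar t$. By \eqref{eq:cof}, \eqref{eq:C} and~\ref{lem:formulas}(4),
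$$B_{\nu+\bar\nu}(\Lambda(t),\Lambda(t))=\sum_{g\in S_\beta}G(gt,t'),$$
where
$$G(t,t')=\sum_k\big(t_k\psi_k(t_k)+t'_k\bar\psi_k(t'_k)\big)\Gamma_k(t,t').$$
The sum over $g$ is linear in the coefficients of $\psi$ and $\bar\psi$. The functions multiplying these coefficients are bounded, by~\ref{lem:wheel}(2) and~\ref{prp:reg}. In the limit we get $B_{\Ree\nu}(v,v)=0$.

\emph{Step 2: an interpolation kernel.}
Near $(d_0,0)\in Z\times\bC$ consider the map
$$f(d,\theta)=\Big(\Phi_{(\lambda+\theta\rho)/x}(d),\ \log\prod t_k\Big).$$
Its zero at $(d_0,0)$ is isolated, by the assumption and~\ref{lem:generic}. A simple point of a fibre $f^{-1}(\psi,a)$ satisfies
$$G_k(t,\theta):=\nu(h_k)+\theta-C_k(t)-t_k\psi_k(t_k)=0.$$

Let $t,t'$ vary near the finite preimage of $D$ in $\bC^N$. Put $r_k=t_k/t_k'-1$, and let $E$ be the holomorphic diagonal matrix with entries
$$E_k=-t_k'\,\frac{t_k\psi_k(t_k)-t'_k\psi_k(t_k')}{t_k-t'_k}.$$
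By \eqref{eq:C},
\begin{equation}\label{eq:bez}
(\Gamma(t,1/t')+E)\,r+(\theta-\theta')\mathbf1=\big(G_k(t,\theta)-G_k(t',\theta')\big)_k.
\end{equation}

There is a holomorphic covector $\ell(t,t')$ such that $\ell(\mathbf1)=1$, and $\ell(r)=0$ whenever $\prod t_k=\prod t_k'$. Near a pair of equal preimages of $D$, take $\ell_k$ proportional to $\log(1+r_k)/r_k$. Near a pair of different preimages, $r$ and $\mathbf1$ are linearly independent, because $D$ has trivial stabilizer; so such an $\ell$ exists there too. By averaging we make $\ell$ equivariant for $S_\beta$. Define
$$K(t,t';\psi)=-\sum_{g\in S_\beta}\det\begin{pmatrix}\Gamma(gt,1/t')+E(gt,t')&\mathbf1\\ \ell(gt,t')&0\end{pmatrix}.$$
By~\ref{lem:wheel}(2) and~\ref{prp:reg}, $K$ is holomorphic near $(d_0,d_0,0)\in Z\times Z\times\Psi$. Since $\ell(\mathbf1)=1$, expanding the determinant at $\psi=0$ gives
\begin{equation}\label{eq:K0}
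K(t,t';0)=\sum_{g}\sum_k\Gamma_k(gt,1/t')=B_\rho(\Lambda(1/\bar t'),\Lambda(t)).
\end{equation}

Let $(t,\theta)$ and $(t',\theta')$ be simple points of the same fibre $f^{-1}(\psi,a)$. By \eqref{eq:bez}, the matrix indexed by $g$ has a nonzero kernel unless $gt=t'$. For $t=t'$ and $g=1$, it is the Jacobian matrix of $\big((G_k)_k,\frac1N\log\prod t_k\big)$ with respect to $(\log t,\theta)$. Thus $K$ vanishes on pairs of different points of the fibre. On equal points it is $\pm\frac1N\prod t_k^2\cdot J_f$, by \eqref{eq:jac}.

\emph{Step 3: $v\neq0$.}
Let $U=\pm\frac1N\prod t_k^2$ be the unit just found. By~\ref{crl:res}, the function
$$T(d;\psi,a)=\Res_f\big(K(d,\,\cdot\,;\psi)/U\big)(\psi,a)$$
is holomorphic. By Step 2, $T(d;f(d,\theta))=1$ for generic $(d,\theta)$, and hence $T(d_0;0,0)=1$.

If $v=0$, then $K(d_0,\,\cdot\,;0)=0$ by \eqref{eq:K0}. So $K(d_0,\,\cdot\,;\psi)$ is a combination of the coordinates of $\psi$ with holomorphic coefficients. Applying~\ref{crl:res} to these coefficients gives $T(d_0;0,0)=0$, a contradiction.
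\end{proof}

\begin{prp}\label{prp:chain}
Let $\beta$ be tame, and assume that a $(\lambda,\beta)$-solution exists. Then $\beta=m_1\gamma_1+\dots+m_n\gamma_n$, with positive roots $\gamma_a$ and positive integers $m_a$, in such a way that $B_{\Ree\nu_a}$ has a nonzero isotropic vector in $\fn_{\gamma_a}$ for each $a$. Here
$$\nu_a=\lambda+\rho-\sum_{b<a}m_b\gamma_b-\tfrac12m_a\gamma_a.$$
\end{prp}
\begin{proof}
We use induction on $\htt\beta$. Suppose first that $\max|t_k|/\min|t_k|$ is unbounded on the set of solutions. Take a sequence along which it tends to infinity and all ratios $t_k/t_l$ converge in $\mathbb P^1$. The letters split into at least two groups according to their orders of magnitude. Let $\beta_1,\beta_2,\dots$ be the degrees of the groups, starting from the smallest scale. After rescaling, the $a$th group tends to a $(\lambda-\sum_{b<a}\beta_b,\ \beta_a)$-solution. We apply the induction hypothesis to each group.

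Otherwise, the solutions with $\prod t_k=1$ form a bounded algebraic subset of $\bA^\beta$, which is therefore finite. Let $m$ be the order of the stabilizer of a solution $D$. We have
$$u_i\,dx=x^{(\lambda+\rho)(h_i)}\prod_j y_j^{-a_{ij}}\,\frac{dx}x.$$
So the map $x\mapsto x^m$ identifies the solutions invariant under the $m$th roots of unity with the $(\lambda',\beta/m)$-solutions, where $\lambda'+\rho=(\lambda+\rho)/m$. The image of $D$ has trivial stabilizer, and $\nu$ is replaced by $\nu/m$. Lemma~\ref{lem:key} gives the claim with $n=1$.
\end{proof}

\subsection{All degrees are tame}

\begin{thm}\label{thm:tame}
Every cluster has the form $\rho-w\rho$ with $w\in W$.
\end{thm}
\begin{proof}
We use induction on the height of the cluster $\gamma$. The claim is clear in height at most one.

Approximate $\gamma[0]$ by simple solutions. Move $t_1$ to $0$ and rescale so that $\max|t_k|=1$. The rescaled fields tend to zero, and a subsequence of the divisors tends to a solution for the zero field. Its multiplicity $\gamma_0$ at $0$ satisfies $0<\gamma_0<\gamma$. By induction, $\rho-\gamma_0\in W\rho$ and $\gamma-\gamma_0$ is tame. The rest of the limit divisor is a $(-\gamma_0,\gamma-\gamma_0)$-solution.

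By~\ref{prp:chain}, it now suffices to prove the following: if $\alpha$ is a positive root, $m>0$, and $B_{w\rho-m\alpha/2}$ has a nonzero isotropic vector in $\fn_\alpha$, then $w\rho-m\alpha\in W\rho$.

Suppose that $\alpha$ is imaginary. Then $W\alpha$ consists of positive roots, and $-\alpha$ is conjugate to a dominant weight \cite[Proposition 5.2]{K}. By~\ref{sss:refl} and~\ref{prp:even}, $B_{w\rho}>0$ and $B_{-\alpha}\geq0$ on $\fn_\alpha$. So there is no isotropic vector.

Hence $\alpha$ is real, and $[v^*,v]$ is a nonzero multiple of $\alpha^\vee$ for $0\ne v\in\fn_\alpha$. It follows that $m=w\rho(\alpha^\vee)$, and $w\rho-m\alpha=s_\alpha w\rho$.
\end{proof}

\begin{crl}\label{crl:neck}
If $\Ree\lambda(h_i)\geq\htt\beta$ for all $i$, there are no $(\lambda,\beta)$-solutions.
\end{crl}
\begin{proof}
In~\ref{prp:chain} the weight $\Ree\nu_1$ would be strictly dominant, contrary to~\ref{prp:even}.
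\end{proof}

\section{The purely anisotropic case}\label{sec:count}

We return to an arbitrary parity as in (I), and take $\fg=\fs$. Fix $\beta$ of height $N\geq1$, and consider solutions of degree $\beta$ on $\bC\setminus\{z_1,\dots,z_r\}$ for the field \eqref{eq:field}.

\subsection{Degeneration of marked points}
Call $(\lambda,z)$ \emph{regular} if the $z_s$ are distinct and all solutions are simple and nondegenerate. For $r\geq2N^2$ the regular parameters contain a dense Zariski open set. Indeed, the numerator of $\phi_i$ is an arbitrary polynomial of degree less than $r$. So \eqref{eq:dim} excludes non-simple solutions for generic $\lambda$, and Sard's theorem gives nondegeneracy.

Call $\lambda$ \emph{large} if all $\Ree\lambda_s(h_i)\geq3N$. We assume from now on that $\lambda$ is large.

\subsubsection{}\label{sss:compact}
Consider a sequence of solutions, with varying $z$. There is no sequence of affine coordinates on $\bC$ in which every $z_s$ tends to $0$ or $\infty$, at least one $z_s$ tends to $0$, and some $t_k$ tends to $1$. Otherwise a subsequence would give a solution on $\bC^*$ for the field $(\sum\lambda_s-\gamma)/x$. Here the sum is over the $z_s$ tending to $0$, and $\gamma$ is the degree of the letters tending to $0$. This contradicts~\ref{crl:neck}.

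In particular, for fixed $z$ the $t_k$ stay away from the $z_s$ and from $\infty$. The solutions thus form a compact affine variety, which is a finite set.

\subsubsection{}\label{sss:limit}
Let $I$ be a nonempty proper subset of $\{1,\dots,r\}$. Fix distinct numbers $\zeta_s$, and put $z_s=z_0+\epsilon\zeta_s$ for $s\in I$. We let the parameters $\epsilon$, $z_0$ and $z_s$ $(s\notin I)$ vary near a point where $\epsilon=0$ and the remaining ones are distinct.

A \emph{limit solution} at this point is a pair consisting of an inner solution of some degree $\gamma\leq\beta$ and an outer solution of degree $\beta-\gamma$, for the respective fields
$$\sum_{s\in I}\frac{\lambda_s}{x-\zeta_s},\qquad
\frac{\sum_{s\in I}\lambda_s-\gamma}{x-z_0}+\sum_{s\notin I}\frac{\lambda_s}{x-z_s}.$$
The weights of each field are large for the corresponding degree, so there are finitely many limit solutions.

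Put $\tau_k=(t_k-z_0)/\epsilon$. As the parameters tend to our point, \ref{sss:compact} excludes each of the following behaviours: $t_k\to\infty$; $t_k\to z_s$ for $s\notin I$; $\tau_k\to\zeta_s$; and $t_k\to z_0$ with $\tau_k\to\infty$. Hence every solution is close to a limit solution, in the coordinates $\tau_k$ for the inner letters and $t_k$ for the outer ones.

\subsection{The residue pairing}
For linear functionals $F,F'$ on $(\cU(\fn)^{\otimes r})_\beta$ and regular $(\lambda,z)$ put
$$P(z)=\sum_{t}\frac{F(w(t))\,F'(w(t))}{J(t)},$$
where the sum is over all solutions.

\begin{prp}\label{prp:const}
Fix a large $\lambda$ such that $(\lambda,z)$ is regular for generic $z$. Then $P(z)$ does not depend on $z$.
\end{prp}
\begin{proof}
Consider the family~\ref{sss:limit} near a limit solution of inner degree $\gamma$. Multiply $\eta_k$ by $\epsilon$ for the inner letters. In the coordinates $(\tau_k,t_l)$, all terms linking the inner and outer parts are then holomorphic at $\epsilon=0$. After translating the inner coordinate to make the two supports disjoint, we obtain a system of Bethe equations whose field depends holomorphically on the divisor and on the parameters. Its Jacobian is $\hat J=\epsilon^{2\htt\gamma}J$.

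In each term of $w(t)$, a factor $1/\epsilon$ arises only from an inner letter which is followed by an inner letter or by a point $z_s$ with $s\in I$. Hence $\hat w=\epsilon^{\htt\gamma}w$ is holomorphic in $\epsilon$, and its coordinates are wheel functions.

The contribution to $P$ of the solutions near our limit solution is $\sum F(\hat w)F'(\hat w)/\hat J$. Apply~\ref{prp:reg} and~\ref{crl:res} to the map $f=(\Phi,\text{parameters})$, whose zeros are isolated by~\ref{sss:limit}. By \eqref{eq:jac}, this contribution extends to a holomorphic function of the parameters.

The case $|I|=1$ shows that $P$ extends holomorphically to all $z$ with distinct coordinates. The case $|I|=2$ extends it to the points where just two coordinates coincide. By Hartogs' theorem $P$ is entire. It is invariant under dilations, so it is constant.
\end{proof}

\subsection{End of the proof}

\begin{thm}\label{thm:aniso}
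In case {\rm(I)} one has $\fs=\fg^\U=\fg^\CG$.
\end{thm}
\begin{proof}
Let $n=2N^2$, $r=2n$ and $I=\{1,\dots,n\}$. Let $\mathcal O$ be a dense Zariski open set of regular parameters for $r$ points. Choose $(\lambda,z)\in\mathcal O$ such that $\lambda$ is large, all $z_s\ne0$, and $(\lambda_I,z_I)$ is regular. Put $M_I=\bigotimes_{s\in I}M(\lambda_s)$.

We claim that the Bethe vectors of the solutions for $(\lambda_I,z_I)$ span $(M_I/\fn M_I)_\beta$. Let $F$ be a functional on this space which kills them. Regard $F$ as a functional on $\bigotimes_{s=1}^rM(\lambda_s)$ by taking the coefficient of the highest vectors in the factors $s\notin I$.

\emph{Step 1: $P=0$ for every $F'$.}
Replace $z_s$ by $\epsilon z_s$ for $s\in I$. The parameters remain regular for all but finitely many $\epsilon$. We compute the constant $P$ by letting $\epsilon\to0$, one limit solution at a time.

If there are no outer letters, the limit solution is a simple nondegenerate solution for $(\lambda_I,z_I)$. Its contribution tends to zero by the choice of $F$.

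Suppose that there are outer letters. At $\epsilon=0$, the terms of $\hat w$ which survive are those in which the inner letters stand at the ends of the words $\mathbf k_s$, $s\in I$. Hence
$$F(\hat w)|_{\epsilon=0}=\pm F\big(w(t_{\rm outer};0,\dots,0)\cdot w(\tau;z_I)\big).$$
By~\ref{lem:formulas}(1), the first factor is the iterated coproduct of an element of $\fn\,\cU(\fn)$. So this expression vanishes identically, and $F(\hat w)$ is $\epsilon$ times a wheel function. By~\ref{crl:res} the contribution again tends to zero.

\emph{Step 2: $F=0$.}
Let $t$ be a solution for $(\lambda,z)$, and take $F'=S(w(t),\,\cdot\,)$. By Step 1 and~\ref{crl:upper}, $F(w(t;z_I))=0$. This conclusion remains valid when the $\lambda_s$ with $s\notin I$ are varied, as long as $\lambda$ is large and $(\lambda,z)\in\mathcal O$.

Using only these $\lambda_s$, we can prescribe the values and first derivatives of the field at any $N$ points. So the pairs $(t,(\lambda_s)_{s\notin I})$ satisfying \eqref{eq:bethe} form an affine bundle over the space of all simple $t$, and $J$ does not vanish identically on it. Its projection to the space of the $\lambda_s$ is therefore dominant. It follows that $F(w(t;z_I))=0$ on a nonempty open set of $t$, and so for all $t$. The vectors $w(t;z_I)$ span $(M_I)_\beta$, so $F=0$. This proves the claim.

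The module $M_I$ is free over $\cU(\fn)$, and $M_I/\fn M_I\cong\cU(\fn)^{\otimes(n-1)}$. The claim and~\ref{crl:upper} give
$$\dim\big(\cU(\fn)^{\otimes(n-1)}\big)_\beta\ \leq\ \#\{\text{solutions for }(\lambda_I,z_I)\}\ \leq\ \dim\big(\cU(\fn^\CG)^{\otimes(n-1)}\big)_\beta.$$
Hence the surjection $\fn_\beta\to\fn^\CG_\beta$ is injective, for every $\beta$.
\end{proof}

By~\ref{ss:ind}, Theorems~\ref{thm:Q} and~\ref{thm:aniso} together prove the main theorem.

\end{document}
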